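\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\us}{\overline{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Critical Sobolev Exponent in It\^{o}'s Calculus with $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\textbf{Abstract. }We extend the It\^{o} formula of Li and Peng \cite{LP} from $C^{1,2}$-functions to continuous functions of class $W^{1,2}_{p,loc}$, and we determine how small $p$ can be. For an $n$-dimensional $G$-Brownian motion with volatility between $\ls>0$ and $\us$, the formula holds for all such functions if and only if
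\[
p>\max\Big\{1+\frac n2,\ 1+n\,\frac{\us-\ls}{\us+\ls}\Big\},
\]
provided that $n\le2$ or $\us\ge(2n-1)\ls$. The proof rests on a Krylov estimate with the optimal exponent, which is new also for classical It\^{o} processes. For $n=1$ it closes the gap left by Dong and Li \cite{DL} in the parabolic Aleksandrov maximum principle.
\end{quotation}

\section{Introduction}

A $G$-Brownian motion $B$ can be regarded as a continuous martingale whose volatility is only known to stay in a given set, which in dimension one is an interval $[\ls,\us]$. Its stochastic calculus is due to Peng \cite{P1,P2}, and the central identity of this calculus is
\begin{equation}\label{eq0}
d\varphi(t,B_t)=\partial_t\varphi(t,B_t)dt+\partial_x\varphi(t,B_t)dB_t+\tfrac12\partial^2_{xx}\varphi(t,B_t)d\langle B\rangle_t .
\end{equation}
Improving on Peng and on Gao \cite{Gao}, Li and Peng \cite{LP} used stopping times to prove it for every $\varphi\in C^{1,2}$, with a general $G$-It\^{o} process $X$ in place of $B$. For functions of one space variable alone there is also a Tanaka formula, see \cite{HJL}. We ask for which $p$ the formula survives when the derivatives of $\varphi(t,x)$ are merely in $L^p_{loc}$. The difficulty lies in Krylov's estimate
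\begin{equation}\label{eqK}
\hE\int_0^T|f(t,X_t)|dt\le C\|f\|_{L^p((0,T)\times\R^n)},
\end{equation}
which has to hold for all admissible volatilities at once.

Put $K=\us/\ls$. In the classical theory, (\ref{eqK}) and the resulting It\^{o} formula were proved by Krylov \cite{K80} for $p\ge n+1$. Hu, Wang and Zheng \cite{HWZ} brought this estimate into the $G$-framework. Following Fabes and Stroock \cite{FS}, the exponent can be lowered to $n+1-\varepsilon$ for an unspecified $\varepsilon(n,K)>0$; see Escauriaza \cite{Es}, and \cite{K26} for a recent account of such estimates. The elliptic counterpart of the problem is Pucci's conjecture. It was proved in the plane in \cite{AIM}, and very recently in all dimensions by Chen, Trudinger and Wang \cite{CTW} and by Hung and Wu \cite{HW}. The closest parabolic result is that of Dong and Li \cite{DL} for $n=1$. They prove the maximum principle corresponding to (\ref{eqK}) for $p>2-c/K$, with a small absolute constant $c$, and they disprove it for $p\le2K/(K+1)$. They leave the optimal exponent undetermined.

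In this paper we show that the relevant number is
\[
q_n(K)=1+n\,\frac{K-1}{K+1}.
\]
We prove (\ref{eqK}) and It\^{o}'s formula whenever $p>\max\{n,\,1+n/2,\,q_n(K)\}$. The process $X$ needs to be nondegenerate, with square integrable drift, only near the set where $\varphi$ fails to be $C^{1,2}$. Thus our Theorem \ref{main} contains the theorem of \cite{LP}. If $n\le2$ or $K\ge2n-1$, the range of $p$ is optimal: already at the endpoint, $\varphi(t,B_t)$ need not be a $G$-It\^{o} process at all. For $n\ge3$ and $K<2n-1$ we prove that $p>n$ is sufficient, but we do not find the optimal exponent.

The estimate comes from counting critical points, turning the count into an integral of shifted determinants, and integrating against a power of the shift. In the elliptic case this is the scheme of \cite{CTW}; see also \v{S}ver\'ak \cite{Sv} and Guerra \cite{Gu}. We combine it with the parabolic Legendre map of Tso \cite{Tso}. As in topological persistence \cite{ELZ}, we retain only those critical points which change a number of connected components. There are three new points. The count is adapted to the direction of time. It is monotone in the shift, so that no obstacle problem is needed. Finally, the shift acts on time and on a single space direction, over which we then average. Our counterexamples use staircase laminates \cite{Fa,AFS}, as Dong and Li do for $n=1$, with a perturbation at the endpoint like the one in \cite{CTW}.

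Section 2 fixes the framework. Section 3 is devoted to Krylov's estimate, and Section 4 localizes it by stopping times. It\^{o}'s formula and its optimality are established in Section 5. The analytic inequality on which these results rest is proved in the appendix.

\section{Basic settings}

Let $\Omega=C_0^d(\R^+)$ and let $B$ be the canonical process. Let $\Gamma$ be a compact convex set of nonnegative definite $d\times d$ matrices which contains a positive definite one, and let $G(H)=\frac12\max_{\gamma\in\Gamma}\tr(\gamma H)$. We write $\mathcal P$ for the set of probability measures under which $B$ is a martingale with $d\langle B\rangle_t=\gamma_tdt$, $\gamma_t\in\Gamma$. The $G$-expectation is $\hE=\sup_{P\in\mathcal P}E_P$, see \cite{DHP,DNS}. A set is polar if it is null for every $P\in\mathcal P$, and ``quasi-surely'' (q.s.) means outside a polar set. The canonical filtration $(\mathcal F_t)$ is augmented by the polar sets. Stopping times take values in $[0,T]$.

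\begin{definition}[\cite{LP}]
For $r\ge1$, $M_*^r(0,T)$ is the completion of the bounded adapted step processes under the norm $(\hE\int_0^T|\zeta_t|^rdt)^{1/r}$. A progressively measurable process $\zeta$ belongs to $M^r_\omega(0,T)$ if $\int_0^T|\zeta_t|^rdt<\infty$ q.s.\ and there are stopping times $\sigma_m\uparrow T$ q.s.\ with $\zeta\one_{[0,\sigma_m]}\in M_*^r(0,T)$.
\end{definition}

\begin{proposition}[\cite{LP}, Sections 3 and 4]\label{basic}
Let $\zeta\in M_*^r(0,T)$. If $\tau$ is a stopping time and $\theta\in M_*^r(0,T)$ is bounded, then $\zeta\one_{[0,\tau]}$ and $\theta\zeta$ belong to $M_*^r(0,T)$.
\end{proposition}

The integrals in $dB$ of elements of $M^2_\omega(0,T)$, and in $dt$ and $d\langle B^i,B^j\rangle$ of elements of $M^1_\omega(0,T)$, are defined from step processes by completion and localization. They are q.s.\ continuous. By construction they agree with the classical integrals under each $P\in\mathcal P$.

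\begin{definition}
An $n$-dimensional $G$-It\^{o} process is a process
\[
X^\nu_t=X_0^\nu+\int_0^t\alpha^\nu_sds+\int_0^t\eta_s^{\nu ij}d\langle B^i,B^j\rangle_s+\int_0^t\beta_s^{\nu j}dB^j_s,\qquad\nu=1,\dots,n,
\]
where $X_0\in\R^n$, $\alpha^\nu,\eta^{\nu ij}\in M^1_\omega(0,T)$ and $\beta^{\nu j}\in M^2_\omega(0,T)$. Repeated indices are summed, and $(\sigma_m)$ denotes a localizing sequence common to all the coefficients.
\end{definition}

We use the following notation.
\begin{itemize}
\item $Du$ and $D^2u$ are the gradient and the Hessian in $x\in\R^n$, and $\D u=(\partial_tu,D^2u)$.
\item $W^{1,2}_p$ consists of the functions $u$ on $(0,T)\times\R^n$ with $u,\partial_tu,Du,D^2u\in L^p$. For $W^{1,2}_{p,loc}$ this is required on each set $(0,T)\times\{|x|<R\}$. Always $1\le p<\infty$.
\item $Q=(0,1)^{1+n}$. A function of $(t,x)$ is called periodic if it is $\Z^{1+n}$-periodic.
\item $p_n(K)=\max\{n,q_n(K)\}$ for $K\ge1$. The function $q_n$ is increasing and $q_n(2n-1)=n$.
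\item For $A\in\R$ and a symmetric $n\times n$ matrix $H$,
\[
F_K(A,H)=A+\min_{I\le a\le K^2I}\tr(aH)=A+\tr H^+-K^2\tr H^- .
\]
\item $c_K=K+1-n$ and $Z_K=(c_K,I)$.
\end{itemize}

\section{A sharp Krylov estimate}

The following inequality is the heart of the paper.

\begin{lemma}\label{key}
Let $K>2n-1$ and $q=q_n(K)$. There is $c_0=c_0(n,K)>0$ such that, for every $u\in C_c^\infty(Q)$,
\[
\int_Q|Z_K+\D u|^q\,\one_{\{F_K(Z_K+\D u)>0\}}\,dt\,dx\ge c_0 .
\]
\end{lemma}

We postpone its proof to Section 6. In this section, constants depend only on $n,p,K$ unless stated otherwise.

\begin{corollary}\label{per}
Let $K\ge1$ and $p>p_n(K)$. There are a pair $Z_0=(A_0,I)$ and $c_1>0$ such that $\|F_K(Z_0+\D u)^+\|_{L^p(Q)}\ge c_1$ for every periodic $u\in C^{1,2}$.
\end{corollary}

\begin{proof}
Choose $L>\max\{K,2n-1\}$ with $q:=q_n(L)\le p$, and put $\theta=K/L$, $Z_0=(\theta c_L,I)$. We have
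\[
F_K(\theta A,H)-\theta F_L(A,H)=(1-\theta)\tr H^++K(L-K)\tr H^- .
\]
Hence $F_L(A,H)>0$ implies $|H|\le CF_K(\theta A,H)$, and then also $|A|\le CF_K(\theta A,H)$. Lemma \ref{key} for $L$ therefore gives
\[
c_0\le C\int_Q\big(F_K(Z_0+(\theta\partial_tv,D^2v))^+\big)^q,\qquad v\in C_c^\infty(Q).
\]
By mollification we may assume that $u$ is smooth. Take $v=\chi N^{-2}u(N^2t/\theta,Nx)$, where $\chi\in C_c^\infty(Q)$ and $0\le\chi\le1$. Then
\[
(\theta\partial_tv,D^2v)=\chi\,(\D u)(N^2t/\theta,Nx)+O(1/N).
\]
Letting $N\to\infty$ and then $|Q\cap\{\chi\ne1\}|\to0$, we get $c_0\le C\int_Q(F_K(Z_0+\D u)^+)^q$. It remains to apply H\"older's inequality.
\end{proof}

The next two statements concern processes on an arbitrary filtered probability space.

\begin{lemma}\label{unif}
Let $p>p_n(K)$. Suppose that $Y_0$ is uniformly distributed modulo $\Z^n$, and that $Y-Y_0$ is a continuous martingale with $d\langle Y\rangle_t=2a_tdt$, $I\le a_t\le K^2I$. Then $E\int_0^1|f(t,Y_t)|dt\le C\|f\|_{p}$ for every Borel function $f$ on $(0,1)\times\R^n$.
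\end{lemma}

\begin{proof}
First let $f\ge0$ be smooth and periodic. The Bellman equation
\[
w-\partial_tw-\max_{I\le a\le K^2I}\tr(aD^2w)=f,\quad\text{that is,}\quad w+F_K(-\D w)=f,
\]
has a periodic solution $w\in C^{1,2}$. Indeed, the value function of the associated discounted control problem is a periodic Lipschitz viscosity solution. Viscosity solutions of a convex, uniformly parabolic equation with constant coefficients and Lipschitz right-hand side are $C^{1,2}$, by the Evans--Krylov theorem in the form of \cite{Wa}.

Put $g=w-\partial_tw-\Delta w\ge f\ge0$ and $m=\int_Qw=\int_Qg$. We have
\[
w(t,\cdot)=\int_0^\infty e^{-s}e^{s\Delta}g(t+s,\cdot)ds,
\]
and the heat kernel of the torus is bounded below for $1\le s\le2$. So $w\ge c_2m$ with $c_2>0$, and $F_K(-\D w)\le f-c_2m$. Since $F_K$ is Lipschitz, $F_K(c_3mZ_0-\D w)\le f$ for some $c_3>0$. Corollary \ref{per} and homogeneity yield $m\le C\|f\|_{L^p(Q)}$.

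The spatial mean $\bar w(t)$ of $w$ satisfies $\bar w'\le\bar w$. Hence $\bar w(0)\le e\,\bar w(t)$ for $-1\le t\le0$, and $\bar w(0)\le em$. The classical It\^{o} formula for $e^{-t}w(t,Y_t)$ now gives
\[
E\int_0^1e^{-t}f(t,Y_t)dt\le Ew(0,Y_0)=\bar w(0)\le C\|f\|_{L^p(Q)} .
\]
Thus the occupation measure of $(t,Y_t)_{0<t<1}$ on the torus has a density in $L^{p/(p-1)}$, and the bound extends to all periodic Borel $f\ge0$. For a general $f$, apply it to $\sup_{z\in\Z^n}|f(t,x+z)|$, whose norm in $L^p(Q)$ is at most $\|f\|_p$.
\end{proof}

\begin{proposition}\label{kry}
Let $0<\ls\le\us$, $K=\us/\ls$ and $p>p_n(K)$. Let $Y_t=Y_0+\int_0^tb_sds+M_t$, where $M$ is a continuous martingale in $\R^n$ and
\[
d\langle M\rangle_t=a_tdt,\qquad\ls^2I\le a_t\le\us^2I,\qquad\int_0^\infty|b_t|^2dt\le N .
\]
There is $C=C(n,p,\ls,\us,N)$ such that, for all $h>0$ and all Borel $f$,
\begin{equation}\label{eqkry}
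E\int_h^{2h}|f(t,Y_t)|dt\le Ch^{1-\frac{n+2}{2p}}\|f\|_p .
\end{equation}
If also $p>1+n/2$, the same holds for the integral over $(0,2h)$.
\end{proposition}

\begin{proof}
Brownian scaling preserves the hypotheses, so we may take $h=1/2$. After a dilation of space, $\ls^2=2$. Adjoin to the initial $\sigma$-field an independent variable $\xi$, uniform on $[0,1]^n$, and put $\tilde Y_t=Y_t+(1-2t)^+\xi$. Then $\tilde Y_0$ is uniform modulo $\Z^n$, $\tilde Y=Y$ on $[1/2,1]$, and the drift $\tilde b$ of $\tilde Y$ satisfies $\int_0^1|\tilde b|^2dt\le C$.

Let $d\tilde P/dP$ be the stochastic exponential of $-\int a^{-1}\tilde b\cdot dM$ at time $1$. By Girsanov's theorem, $\tilde Y$ satisfies on $[0,1]$ the hypotheses of Lemma \ref{unif} under $\tilde P$. Moreover, $dP/d\tilde P$ has bounded $\tilde P$-moments of every order. Choose $r>1$ with $p/r>p_n(K)$. By H\"older's inequality and Lemma \ref{unif},
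\[
E\int_{1/2}^1|f(t,Y_t)|dt\le C\Big(E_{\tilde P}\int_0^1|f(t,\tilde Y_t)|^rdt\Big)^{1/r}\le C\big\||f|^r\big\|_{p/r}^{1/r}=C\|f\|_p .
\]
For the last assertion, sum (\ref{eqkry}) over $2^{-j}h$, $j\ge0$.
\end{proof}

\begin{corollary}\label{abp}
Let $\mathcal C=(0,1)\times\{|x|<1\}$, with parabolic boundary $\partial'\mathcal C$. Let $a(t,x)$ be measurable with $\ls^2I\le a\le\us^2I$, and let $p>\max\{p_n(\us/\ls),1+n/2\}$. Then, for all $u\in W^{1,2}_p(\mathcal C)$,
\[
\sup_{\mathcal C}u\le\sup_{\partial'\mathcal C}u+C(n,p,\ls,\us)\,\big\|(\partial_tu-\tr(aD^2u))^+\big\|_{L^p(\mathcal C)} .
\]
\end{corollary}

\begin{proof}
Since $W^{1,2}_p(\mathcal C)$ embeds in $C(\overline{\mathcal C})$, we may assume that $u$ is smooth on $\overline{\mathcal C}$. By dominated convergence we may then replace $a$ by a mollification. Given $(t_0,x_0)\in\mathcal C$, solve $dY_s=\sqrt{2a(t_0-s,Y_s)}\,dW_s$, $Y_0=x_0$, where $W$ is a standard Brownian motion. Apply It\^{o}'s formula to $u(t_0-s,Y_s)$ up to the exit from $\mathcal C$, and use Proposition \ref{kry}.
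\end{proof}

For $n=1$ and $\kappa\le a\le\kappa^{-1}$, the condition reads $p>\max\{3/2,\,2/(1+\kappa)\}$. Both thresholds are necessary, see \cite{DL}. The next proposition shows where $q_n(K)$ comes from in any dimension.

\begin{proposition}\label{lam}
Let $K>\max\{1,n-1\}$ and $q=q_n(K)$. Then
\[
\inf_{u\in C_c^\infty(Q)}\|F_K(Z_K+\D u)^+\|_{L^q(Q)}=0 .
\]
\end{proposition}

\begin{proof}
Let $\Theta(Z)=\inf_u\int_Q(F_K(Z+\D u)^+)^q$. This function is positively homogeneous of degree $q$, and $0\le\Theta\le(F_K^+)^q$. A bounded open set $O$ can be filled, up to a set of small measure, by finitely many disjoint parabolic copies of $Q$. Hence the corresponding infimum over $C_c^\infty(O)$ is at most $|O|\Theta(Z)$.

Write $(z_0,\dots,z_n)$ for the pair $(c_Kz_0,\mathrm{diag}(z_1,\dots,z_n))$. We claim that $\Theta$ is convex in each $z_i$. Let $Z=\theta Z'+(1-\theta)Z''$, where $Z'$ and $Z''$ differ only in $z_i$. Take $u=\chi N^{-1}\omega(Nt)$ if $i=0$, and $u=\chi N^{-2}\omega(Nx_i)$ otherwise, with a cutoff $\chi$ and a smooth periodic $\omega$. We choose $\omega'$, respectively $\omega''$, to be a slightly mollified two-valued function of mean zero. For large $N$, the field $Z+\D u$ then obeys a bound depending only on $Z',Z''$, and it equals $Z'$ and $Z''$ on open sets whose measures are as close to $\theta$ and $1-\theta$ as we wish. Adding almost optimal perturbations in these two sets proves the claim.

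Put $\mu_0=n/c_K$ and $\mu_1=\dots=\mu_n=1/K$. Then $\sum_{i=0}^n(1+\mu_i)^{-1}=q$. Also, $F_K$ vanishes at the point obtained from $Z_K=(1,\dots,1)$ by changing $z_i$ to $-\mu_i$. Let $0<\delta,r<1/2$. Let $Y_i$ have the coordinates $z_j=1+\delta$ for $j<i$ and $z_j=1$ for $j\ge i$, and let $Y_i'$ be $Y_i$ with $z_i$ changed to $r-\mu_i$. Then
\[
Y_i=(1-\theta_i)Y_{i+1}+\theta_iY_i',\qquad\theta_i=\frac{\delta}{1+\delta+\mu_i-r},\qquad\Theta(Y_i')\le C(r+\delta)^q .
\]
Since $Y_0=Z_K$ and $Y_{n+1}=(1+\delta)Z_K$, convexity gives
\[
\Theta(Z_K)\le(1+\delta)^q\prod_{i=0}^n(1-\theta_i)\,\Theta(Z_K)+C\delta(r+\delta)^q .
\]
To first order in $\delta$, this says that $\big(\sum_i(1+\mu_i-r)^{-1}-q\big)\Theta(Z_K)\le Cr^q$. The factor on the left is at least a positive multiple of $r$, and $q>1$. Letting $r\to0$, we obtain $\Theta(Z_K)=0$.
\end{proof}

\section{Krylov's estimate with stopping times}

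From now on $X$ is an $n$-dimensional $G$-It\^{o} process, and $O$ is a relatively open, possibly empty, subset of $[0,T]\times\R^n$. We fix $0<\ls\le\us$ and put $K=\us/\ls$.

\begin{definition}
We say that $X$ is $(\ls,\us)$-nondegenerate in $O$ if, quasi-surely,
\[
\ls^2I\le\beta_t\gamma\beta_t^{\top}\le\us^2I\quad\text{for all }\gamma\in\Gamma\text{ and almost all }t\text{ with }(t,X_t)\in O,
\]
and $\Lambda_T<\infty$, where $\Lambda_t=\int_0^t(|\alpha_s|^2+|\eta_s|^2)\one_O(s,X_s)ds$.
\end{definition}

In this case $\beta_t\one_O(t,X_t)$ is bounded, because $\Gamma$ contains a positive definite matrix.

\begin{lemma}\label{loc}
Let $X$ be $(\ls,\us)$-nondegenerate in $O$, let $\mathcal K\subset O$ be compact, and let $p>p_n(K)$. Assume that $p>1+n/2$ or $(0,X_0)\notin\mathcal K$. Then there are constants $C_N$ and stopping times $\tau_N$, q.s.\ equal to $T$ for large $N$, such that $\Lambda_{\tau_N}\le N$ and
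\[
\hE\int_0^{\tau_N}|f(t,X_t)|dt\le C_N\|f\|_p
\]
for every Borel function $f$ vanishing outside $\mathcal K$.
\end{lemma}

\begin{proof}
Let $\mathcal K_\delta$ be the set of $(s,y)\in[0,T]\times\R^n$ with $|s-t|\le\delta$ and $|y-x|\le\delta$ for some $(t,x)\in\mathcal K$. Choose $\delta>0$ such that $\mathcal K_\delta\subset O$, and such that $(0,X_0)\notin\mathcal K_\delta$ if $(0,X_0)\notin\mathcal K$. Put $h=\delta/(2N)$ and
\[
\tau_N=T\wedge\inf\Big\{t:\ \Lambda_t\ge N\ \text{ or }\max_{(t-2h)^+\le s\le t}|X_t-X_s|\ge\delta\Big\}.
\]
This is a stopping time. By uniform continuity of the paths, q.s.\ it equals $T$ for large $N$.

Fix $P\in\mathcal P$ and adjoin an independent $n$-dimensional Brownian motion $W$. Let $\theta_t$ be the indicator of $\{t\le\tau_N,\ (t,X_t)\in O\}$. For $0\le s<T$ put
\[
Y^s_t=X_s+\int_s^t\theta\,dX+\ls\int_s^t(1-\theta)dW,\qquad t\ge s .
\]
Proposition \ref{kry} applies to $Y^s_{s+\cdot}$, with constants independent of $P$. Suppose that $s\le t\le(s+2h)\wedge\tau_N$ and $(t,X_t)\in\mathcal K$. Then the graph of $X$ over $[s,t]$ lies in $\mathcal K_\delta$, so $\theta=1$ on $[s,t]$ and $Y_t^s=X_t$. Hence
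\[
E_P\int_{s+h}^{s+2h}|f(t,X_t)|\one_{\{t\le\tau_N\}}dt\le E\int_{s+h}^{s+2h}|f(t,Y^s_t)|dt\le C_N\|f\|_p .
\]
Finitely many such intervals cover $[h,T]$. On $[0,h]$ we use the last assertion of Proposition \ref{kry} if $p>1+n/2$. Otherwise $(0,X_0)\notin\mathcal K_\delta$, and $f(t,X_t)=0$ for $t\le h\wedge\tau_N$.
\end{proof}

\begin{lemma}\label{cont}
Let $g$ be bounded and uniformly continuous on $[0,T]\times\R^n$. If $\zeta\one_{[0,\sigma_m]}\in M_*^r(0,T)$, then $g(\cdot,X)\zeta\one_{[0,\sigma_m]}\in M_*^r(0,T)$.
\end{lemma}

\begin{proof}
Put $X'_t=X_{t\wedge\sigma_m}$ and $t_h=h\lfloor t/h\rfloor$. Fubini's theorem and the It\^{o} isometry under each $P$ give $\hE\int_0^T|X'_t-X'_{t_h}|dt\le C_m(h+\sqrt h)$. So the step processes $g(t_h,X'_{t_h})$ converge to $g(t,X'_t)$ in the norm of $M^r_*(0,T)$ as $h\to0$. Now apply Proposition \ref{basic}.
\end{proof}

\section{It\^{o}'s formula}

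The identity to be proved is
\begin{align}
\varphi(t,X_t)-\varphi(0,X_0)&=\int_0^t\partial_\nu\varphi\,\beta^{\nu j}_sdB^j_s+\int_0^t[\partial_t\varphi+\partial_\nu\varphi\,\alpha_s^\nu]ds\nonumber\\
&\quad+\int_0^t[\partial_\nu\varphi\,\eta_s^{\nu ij}+\tfrac12\partial^2_{\mu\nu}\varphi\,\beta_s^{\mu i}\beta_s^{\nu j}]d\langle B^i,B^j\rangle_s,\label{ito}
\end{align}
where $0\le t\le T$ and the derivatives are evaluated at $(s,X_s)$. We call $\partial_\nu\varphi\,\beta^{\nu j}$ the integrands of order $2$. The integrands of order $1$ are
\[
\partial_t\varphi,\qquad\partial_\nu\varphi\,\alpha^\nu,\qquad\partial_\nu\varphi\,\eta^{\nu ij},\qquad\partial^2_{\mu\nu}\varphi\,\beta^{\mu i}\beta^{\nu j}.
\]
A stopping time $\tau$ \emph{reduces} $\varphi$ if $\zeta\one_{[0,\tau]}\in M_*^r(0,T)$ for every integrand $\zeta$ of order $r$. We say that (\ref{ito}) holds \emph{classically} if, for each $P\in\mathcal P$, almost surely $\int_0^T|\zeta|^rdt<\infty$ for all these integrands and (\ref{ito}) holds with the classical integrals.

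\begin{lemma}\label{smooth}
If $\psi\in C^{1,2}([0,T]\times\R^n)$ has compact support, then every $\sigma_m$ reduces $\psi$, and (\ref{ito}) holds classically for $\psi$.
\end{lemma}

\begin{proof}
The product of two elements of $M_*^2(0,T)$ lies in $M_*^1(0,T)$, so the first assertion follows from Lemma \ref{cont}. The second is the classical It\^{o} formula.
\end{proof}

\begin{lemma}\label{sob}
Let $X$ be $(\ls,\us)$-nondegenerate in $O$ and let $p>p_n(K)$. Let $\psi\in W^{1,2}_p$ be continuous on $[0,T]\times\R^n$. Suppose that $\psi$ and the chosen Borel versions of its derivatives vanish outside a compact set $\mathcal K_0\subset O$, and that $p>1+n/2$ or $(0,X_0)\notin\mathcal K_0$. Then (\ref{ito}) holds classically for $\psi$. Moreover, there are stopping times $\tau_N$, q.s.\ equal to $T$ for large $N$, such that every $\tau_N\wedge\sigma_m$ reduces $\psi$.
\end{lemma}

\begin{proof}
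Let $\mathcal K$ be a compact neighbourhood of $\mathcal K_0$ in $O$ to which Lemma \ref{loc} applies, and take $\tau_N$ from that lemma. Reflect $\psi$ evenly at $t=0$ and $t=T$, and mollify. This gives smooth functions $\psi_k$ on $[0,T]\times\R^n$, supported in $\mathcal K$, which converge to $\psi$ uniformly and in $W^{1,2}_p$. One integration by parts and H\"older's inequality give
\[
\|\partial_\nu v\|_{2p}^2\le(2p-1)\|v\|_\infty\|D^2v\|_p
\]
for smooth $v$ with compact support. Hence $D\psi_k\to D\psi$ in $L^{2p}$. By Lemma \ref{loc}, the differences $v_k=\psi_k-\psi$ satisfy
\[
\hE\int_0^{\tau_N}\big(|\partial_tv_k|+|D^2v_k|+|Dv_k|^2\big)(t,X_t)dt\to0 .
\]
Recall that $\beta$ is bounded while $(t,X_t)\in O$, and that $\Lambda_{\tau_N}\le N$. We use the Cauchy--Schwarz inequality for the terms with $\alpha$ and $\eta$. It follows that $\hE\int_0^{\tau_N}|\zeta^k-\zeta|^rdt\to0$, whenever $\zeta^k$ and $\zeta$ are corresponding integrands of order $r$ for $\psi_k$ and $\psi$.

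By Lemma \ref{smooth}, Proposition \ref{basic} and completeness, $\tau_N\wedge\sigma_m$ reduces $\psi$. Under each $P$ we can also pass to the limit in the formula for $\psi_k$ on $[0,\tau_N]$. Since $\tau_N=T$ for large $N$, the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be an $n$-dimensional $G$-It\^{o} process which is $(\ls,\us)$-nondegenerate in $O$, and let
\[
p>\max\Big\{n,\ 1+n\,\frac{\us-\ls}{\us+\ls}\Big\}.
\]
Let $\varphi\in W^{1,2}_{p,loc}$ be continuous on $[0,T]\times\R^n$ and of class $C^{1,2}$ outside a closed set $S$ contained in $O$. If $n=1$ and $p\le3/2$, assume also that $(0,X_0)\notin S$. Choose any Borel versions of the derivatives of $\varphi$ which agree with the classical ones outside $S$.

Then the integrands of order $r$ belong to $M^r_\omega(0,T)$, $r=1,2$, and quasi-surely (\ref{ito}) holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
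For $n\ge2$ we have $p>n\ge1+n/2$. So in every case $p>1+n/2$ or $(0,X_0)\notin S$.

Fix an integer $R>|X_0|$, and take $\rho\in C_c^\infty(\R^n)$ equal to $1$ for $|x|\le R+1$. Take a smooth $\chi$ with compact support in $O$ which equals $1$ near $S\cap([0,T]\times\operatorname{supp}\rho)$. If $(0,X_0)\notin S$, we arrange that $(0,X_0)\notin\operatorname{supp}\chi$. Then Lemma \ref{smooth} applies to $(1-\chi)\rho\varphi$. Lemma \ref{sob} applies to $\chi\rho\varphi$, with the derivatives given by the Leibniz rule, and yields stopping times $\tau_{R,N}$.

Let $\pi_R=T\wedge\inf\{t:|X_t|\ge R\}$. On $[0,\pi_R]$, the integrands of $\varphi$ are the sums of those of the two functions above. Since $\pi_R=T$ for large $R$, (\ref{ito}) holds classically for $\varphi$. Moreover, the countably many stopping times $\pi_R\wedge\tau_{R,N}\wedge\sigma_m$ reduce $\varphi$, and their supremum is $T$ q.s. If $\tau$ and $\tau'$ reduce $\varphi$, then so does $\tau\vee\tau'$, because
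\[
\one_{[0,\tau\vee\tau']}=\one_{[0,\tau]}+\one_{[0,\tau']}-\one_{[0,\tau]}\one_{[0,\tau']}.
\]
The successive maxima of our family thus form a localizing sequence, and the integrands belong to $M^r_\omega(0,T)$. Both sides of (\ref{ito}) are now defined quasi-surely. They agree under every $P\in\mathcal P$, hence outside a polar set.
\end{proof}

The case $S=O=\emptyset$ is the theorem of Li and Peng. In the case $S=O=[0,T]\times\R^n$, no classical derivative of $\varphi$ is required. We turn to optimality, and for the rest of this section we take
\[
d=n,\qquad\Gamma=\{\gamma:\ \ls^2I\le\gamma\le\us^2I\},\qquad X=B .
\]

\begin{proposition}\label{counter}
Suppose that either (a) $K>\max\{1,n-1\}$ and $p=q_n(K)$, or (b) $p=1+n/2$. Then there are $P\in\mathcal P$ and a continuous $\varphi\in W^{1,2}_p$, with compact support in $[0,T]\times\R^n$, such that $\varphi(t,B_t)$ is not a $P$-semimartingale on $[0,T]$. In case (a), $\varphi=0$ for $t\le T/2$.
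\end{proposition}

\begin{proof}
After a dilation of space, $\ls^2=2$.

\emph{Step 1.} We construct $P\in\mathcal P$, disjoint open intervals $J_j\subset(0,T)$ accumulating only at $0$ or $T$, and nonnegative $f_j\in C_c^\infty(J_j\times\R^n)$ with uniformly bounded supports, such that
\begin{equation}\label{bad}
\sum_j\|f_j\|_p^p<\infty,\qquad P\Big(\sum_j\int_0^Tf_j(t,B_t)dt=\infty\Big)>0 .
\end{equation}

In case (a), let $J_j=(T-2^{-j}T,\,T-2^{-j-1}T)$, $j\ge1$. Fix an integer $R$ such that $P(\max_{t\le T}|B_t|\le R)\ge1/2$ for all $P\in\mathcal P$. Fix $j$ and $\varepsilon>0$. There are smooth periodic $u$, $a$ and $g$ with $I\le a\le K^2I$, $g\ge0$ and
\[
c_K+\partial_tu+\tr(a(I+D^2u))\le g,\qquad\|g\|_{L^p(Q)}<\varepsilon .
\]
To see this, take $u$ from Proposition \ref{lam}, mollify a measurable minimizer $a$ in the definition of $F_K(Z_K+\D u)$, and let $g$ be a close smooth majorant of the positive part of the left side.

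On $J_j$ let $dY_t=\sqrt{2a(N^2t,NY_t)}\,dW_t$, where $N$ is an integer. Since $c_K+\tr a\ge K+1\ge2$, It\^{o}'s formula for $N^{-2}u(N^2t,NY_t)$ gives
\[
\int_{J_j}g(N^2t,NY_t)dt\ge2|J_j|-\Delta_N ,
\]
where $E|\Delta_N|=O(1/N)$ uniformly in the initial value. Choose $N$ so that the integral exceeds $\frac32|J_j|$ with probability at least $1-2^{-j}$. Put $f_j=|J_j|^{-1}\chi_j\,g(N^2t,Nx)$. Here $0\le\chi_j\le1$ is a cutoff supported in $J_j\times\{|x|\le R+1\}$, which equals $1$ for $|x|\le R$ except on a set of times of length at most $|J_j|/(2\max g)$. We have $\|f_j\|_p\le C(R,T)\varepsilon/|J_j|$, and we take $\varepsilon$ so small that this is at most $2^{-j}$.

Start $Y$ at $0$, use these equations on the intervals $J_j$, and let $dY=\sqrt2\,dW$ at other times. The law $P$ of $Y$ belongs to $\mathcal P$. By the Borel--Cantelli lemma, almost surely on $\{\max_{t\le T}|B_t|\le R\}$ we have $\int f_j(t,B_t)dt\ge1$ for all large $j$. This proves (\ref{bad}).

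In case (b), let $P$ be the law of $\sqrt2\,W$. Take a nonnegative $g\in C_c^\infty((T/2,T)\times\R^n)$, $g\not\equiv0$, and put $f_j=j^{-1}4^jg(4^jt,2^jx)$. Then $\|f_j\|_p=\|g\|_p/j$. The variables $j\int f_j(t,B_t)dt$ are identically distributed and bounded, with positive mean. So the partial sums $s_m$ of the random series in (\ref{bad}) satisfy $s_m\le CEs_m$ and $Es_m\to\infty$. Thus $P(s_m\ge Es_m/2)\ge1/(2C)$, and (\ref{bad}) follows.

\emph{Step 2.} As $m\to\infty$, $\int|\cos mt|f_j(t,B_t)dt$ tends pathwise to $\frac2\pi\int f_j(t,B_t)dt$. We can therefore choose $m_j>2^j\|f_j\|_{C^2}$ such that
\[
P\Big(\int|\cos m_jt|f_j(t,B_t)dt<\frac12\int f_j(t,B_t)dt\Big)\le2^{-j}.
\]
Put $\varphi=\sum_jm_j^{-1}\sin(m_jt)f_j$. Then $\varphi$, $D\varphi$ and $D^2\varphi$ are bounded and continuous, and $\partial_t\varphi-\sum_j\cos(m_jt)f_j$ is bounded. By (\ref{bad}) and the Borel--Cantelli lemma, $\varphi\in W^{1,2}_p$ and $\int_0^T|\partial_t\varphi(t,B_t)|dt=\infty$ with positive probability. The continuous process
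\[
V_t=\varphi(t,B_t)-\int_0^t\partial_i\varphi\,dB^i-\frac12\int_0^t\partial^2_{ij}\varphi\,d\langle B^i,B^j\rangle
\]
satisfies $dV_t=\partial_t\varphi(t,B_t)dt$ on compact subintervals of $(0,T)$, where $\varphi$ is smooth. If $\varphi(t,B_t)$ were a semimartingale on $[0,T]$, then $V$ would be a continuous semimartingale with zero quadratic variation. It would then have finite variation on $[0,T]$, a contradiction.
\end{proof}

Note that (\ref{bad}) also disproves (\ref{eqK}) for these exponents.

\begin{corollary}\label{iff}
Let $n\le2$ or $\us\ge(2n-1)\ls$. The following are equivalent:
\begin{enumerate}
\item $p>\max\{1+n/2,\ q_n(\us/\ls)\}$;
\item for every $\varphi\in W^{1,2}_{p,loc}$ continuous on $[0,T]\times\R^n$, the conclusion of Theorem \ref{main} holds with $X=B$;
\item for every such $\varphi$, the process $\varphi(t,B_t)$ is a $G$-It\^{o} process.
\end{enumerate}
\end{corollary}

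\begin{proof}
Under our assumption the maximum in the first statement is at least $n$. So the first statement implies the second, by Theorem \ref{main}, and the second implies the third. If $q_n(K)>1+n/2$, then our assumption gives $K>\max\{1,n-1\}$. Hence Proposition \ref{counter} applies when $p$ equals the maximum. Its function $\varphi$ has compact support, so it serves for all smaller $p$ as well. Since a $G$-It\^{o} process is a semimartingale under each $P\in\mathcal P$, the third statement implies the first.
\end{proof}

\begin{example}
Let $B$ be one-dimensional, with $0<\ls<\us$. Formula (\ref{eq0}) holds for all continuous $\varphi\in W^{1,2}_{p,loc}$ which are $C^{1,2}$ near the starting point $(0,0)$ if and only if
\[
p>\frac{2\us}{\us+\ls}.
\]
Without the condition at $(0,0)$, the only additional requirement is $p>3/2$.
\end{example}

\section{Appendix: Proof of Lemma \ref{key}}

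We regard a pair $Z=(A,H)$ as a block diagonal symmetric matrix of order $n+1$. Thus $\det Z=A\det H$, and $|Z|$ is the operator norm. The index of a symmetric matrix is the number of its negative eigenvalues.

It is convenient to reverse time. For a smooth function $U$ on $\R^{1+n}$ and a point $z=(t_0,x_0)$, put $Z_U=(-\partial_tU,D^2U)$ and
\[
\Sigma_z(U)=\{(t,x):\ t\le t_0,\ U(t,x)<U(z)+DU(z)\cdot(x-x_0)\}.
\]

\begin{definition}\label{ess}
The point $z$ is essential for $U$ if $Z_U(z)=(A,H)$ is invertible and one of the following holds, for all small $r>0$.
\begin{itemize}
\item[(i)] $A>0$ and $H>0$.
\item[(ii)] $A>0$, $H$ has index one, and the points $(t_0,x_0\pm r\xi)$, where $H\xi\cdot\xi<0$, lie in different components of $\Sigma_z(U)$.
\item[(iii)] $A<0$, $H>0$, and the component of $\Sigma_z(U)$ containing $(t_0-r,x_0)$ does not meet $\{t=t_0\}$.
\end{itemize}
The set of essential points is denoted by $E(U)$.
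\end{definition}

Condition (ii) does not depend on $\xi$, since $\{H\xi\cdot\xi<0\}$ consists of two opposite convex cones. If $Z_U(z)$ is invertible of index one and $z$ is not essential, this is witnessed by a compact path in $\Sigma_z(U)$. The translate of this path by $z'-z$ is a witness for every $z'$ near $z$. So such points form an open set, and $E(U)$ is a Borel set.

\begin{lemma}\label{count}
Let $U$ be smooth and equal to $U_0=-A_0t+\frac12H_0x\cdot x$ outside a compact subset of a bounded open box $Q'$, where $H_0$ is invertible. Then
\[
\int_{E(U)\cap Q'}\det Z_U=
\begin{cases}
|Q'|\,A_0\det H_0&\text{if }A_0>0\text{ and }H_0>0,\\
0&\text{if }A_0<0\text{ and }H_0\text{ has index one.}
\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: generic affine functions.} The map $\mathcal L=(DU,\,U-x\cdot DU)$ has Jacobian of modulus $|\det Z_U|$. Outside $Q'$ it agrees with the corresponding map $\mathcal L_0$ of $U_0$, which is a diffeomorphism of $\R^{1+n}$. So $\mathcal L$ is proper. By Sard's theorem, its regular values form an open set of full measure.

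Near a regular value, the preimages of $\ell=(y,h)$ are finitely many smooth functions $(t_i(\ell),x_i(\ell))$. Differentiating $U(t_i,x_i)-y\cdot x_i=h$, we find
\[
\partial_tU(t_i,x_i)\,dt_i=x_i\cdot dy+dh .
\]
If $i\ne j$ and $t_i=t_j$, then $x_i\ne x_j$, and so $dt_i\ne dt_j$. Hence $\{t_i=t_j\}$ is a null set.

Fix a regular value $\ell$ whose preimages have distinct times, and put $V=U-y\cdot x-h$. These preimages are exactly the points where $V=0$ and $DV=0$. We call them events. Put
\[
\Sigma^s=\{V<0\}\cap\{t\le s\},\qquad S_s=\{x:V(s,x)<0\},
\]
and let $N(s)$ be the number of components of $\Sigma^s$ which meet $\{t=s\}$. For an event $z=(t_0,x_0)$ we have $\Sigma_z(U)=\Sigma^{t_0}$.

\emph{Step 2: straightening the slices.} Fix $t_0$. Let $J=(t_0-2\delta,t_0+2\delta)$ be so short that $\bar J$ contains no time of an event, except possibly $t_0$. If there is an event $z=(t_0,x_0)$, write $Z_U(z)=(A,H)$ and $\iota=\sgn A$. After shrinking $J$, we have $-\iota\partial_tV>0$ for $t\in J$ and $x$ in a ball around $x_0$. Let $\chi(x)\in[0,1]$ be smooth, equal to $0$ near $x_0$ and to $1$ outside this ball. If there is no event at time $t_0$, take $\iota=1$ and $\chi=1$. With a constant $M>\sup|\partial_tV|$, define
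\[
v=-\iota M\chi\,\frac{DV}{|DV|^2+V^2}\quad\text{on }J\times\R^n .
\]
Since $D^2V$ is bounded and $|DV|\to\infty$ as $|x|\to\infty$, the field $v$ is smooth and bounded, with bounded $Dv$. Its flow $\Phi_t$, with $\Phi_{t_0}=\mathrm{id}$, consists of uniformly bi-Lipschitz diffeomorphisms. They fix a neighbourhood of $x_0$ pointwise if there is an event.

Put $\tilde V(t,x)=V(t,\Phi_t(x))$. At every zero of $\tilde V$,
\[
-\iota\partial_t\tilde V=-\iota\partial_tV+M\chi\in(0,2M).
\]
So $\tilde V(\cdot,x)$ has at most one zero in $J$, and in the new coordinates
\begin{equation}\label{slice}
S_t=\{\phi<\iota(t-t_0)\},\qquad t\in J,
\end{equation}
for a continuous function $\phi:\R^n\to[-2\delta,2\delta]$. On $\{|\phi|<2\delta\}$ this function is smooth, with $D\phi=D\tilde V/|\partial_t\tilde V|$, and $|D\phi|\to\infty$ at infinity. It has no critical point there if there is no event. Otherwise its only critical point is $x_0$, where $\phi=0$ and $D^2\phi=H/|A|$.

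We can thus apply the basic theorems of Morse theory \cite[\S3]{Mi}, the growth of $|D\phi|$ taking the place of compactness \cite{Pa}. They say that the sublevel sets keep their homotopy type, except that a cell whose dimension is the index of $H$ is attached when the critical point is passed. Consequently, for $-\delta\le s<s'\le\delta$, the inclusion $\{\phi<s\}\subset\{\phi<s'\}$ induces a bijection of components, with two exceptions. Both require an event and $s\le0<s'$.
\begin{itemize}
\item If $H>0$, exactly one new component appears, the one containing $x_0$.
\item If $H$ has index one, the components corresponding to $x_0\pm r\xi$, which may already coincide, are joined. Nothing else changes.
\end{itemize}

\emph{Step 3: the jumps of $N$.} We use the coordinates of Step 2, and times $s<s'$ within $\delta$ of $t_0$.

Let $\iota=1$. By (\ref{slice}) the slices increase, so $\{V<0,\ s\le t\le s'\}$ retracts along the time axis onto $\{s'\}\times S_{s'}$. Hence $N(s')$ is the number of classes of components of $S_{s'}$, for the equivalence relation generated by identifying two components that contain points of $S_s$ connected in $\Sigma^s$. If there is no event, $N$ is therefore constant near $t_0$. If there is one, $N$ is constant on $[t_0-\delta,t_0]$. Taking $s=t_0$, we see that it then increases by one in case (i) of Definition \ref{ess}, decreases by one in case (ii), and is unchanged otherwise.

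Let $\iota=-1$. Now the slices decrease, so $\Sigma^{s'}$ retracts along the time axis onto $\Sigma^s$, and the two sets have the same components. One of these is counted in $N(s)$ but not in $N(s')$ only if it contains a component of $\{s\}\times S_s$ whose projection misses $S_{s'}$. This requires $H>0$ and $s<t_0\le s'$, and the only candidate is the component containing $(s,x_0)$. In particular $N$ is constant on $[t_0,t_0+\delta]$. Taking $s'=t_0$, we see that the candidate is lost exactly in case (iii).

In summary, $N$ changes only at essential events, and there it jumps by $\sgn\det Z_U$. Thus
\begin{equation}\label{sum}
\sum_{z\in\mathcal L^{-1}(\ell)\cap E(U)}\sgn\det Z_U(z)=N(+\infty)-N(-\infty).
\end{equation}

\emph{Step 4: conclusion.} Outside $Q'$ we have $V=-A_0t+\frac12H_0(x-x^*)\cdot(x-x^*)-h^*$ for some $x^*,h^*$.

In the first case of the lemma, $S_s$ is empty for $s\ll0$ and is an ellipsoid for $s\gg0$. So the sum (\ref{sum}) equals $1$. Every point outside $Q'$ is essential of type (i), and $\ell$ has one preimage there unless $\ell\in\mathcal L_0(Q')$, when it has none. The part of the sum coming from $Q'$ is thus $\one_{\mathcal L_0(Q')}(\ell)$.

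In the second case, $S_s$ is star-shaped about $x^*$ for $s\ll0$, so $N(-\infty)=1$. For $s\gg0$ it has two components, which contain $x^*\pm R\xi$, where $H_0\xi\cdot\xi<0$ and $R$ is large. The half-lines $(-\infty,s]\times\{x^*\pm R\xi\}$ miss $Q'$, lie in $\Sigma^s$, and meet the connected early slices. So $N(+\infty)=1$, and the sum is $0$. No point outside $Q'$ is essential, because the index there is two.

In both cases we integrate over $\ell$ and apply the area formula.
\end{proof}

From now on $K>2n-1$, and
\[
c=c_K=K+1-n,\qquad\varepsilon=\frac{2n}{K+1}\in(0,1),\qquad q=q_n(K)=n+1-\varepsilon .
\]
For a unit vector $e\in\R^n$, let $\Pi_e=(1,e\otimes e)$, a projection of rank two. Let $\mathcal Z$ be the set of pairs having at least $n$ positive eigenvalues. For $Z\in\mathcal Z$, the set of $k\ge0$ with $Z-k\Pi_e\in\mathcal Z$ is an interval $[0,\kappa)$. Here $0<\kappa=\kappa(Z,e)\le|Z|$ and $\det(Z-\kappa\Pi_e)=0$. Define
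\[
\Psi_e(Z)=\int_0^\infty\big[\det Z-\one_{\{k<\kappa\}}\det(Z-k\Pi_e)\big]\frac{dk}{k^{1+\varepsilon}} ,
\]
and let $\Psi(Z)$ be the average of $\Psi_e(Z)$ over the unit sphere. The bracket equals $\det Z-\det(Z-(k\wedge\kappa)\Pi_e)$, so its modulus is at most $C|Z|^n(k\wedge|Z|)$. Hence the integral converges absolutely, and
\begin{equation}\label{growth}
|\Psi(Z)|\le C|Z|^q .
\end{equation}

\begin{lemma}\label{integral}
Let $U$ be smooth and equal to $-t+|x|^2/2$ outside a compact subset of a bounded open box $Q'$. There is a Borel set $E\subset Q'$ such that $Z_U\in\mathcal Z$ on $E$ and $\int_E\Psi(Z_U)\ge|Q'|/\varepsilon$.
\end{lemma}

\begin{proof}
Write $Z=Z_U=(A,H)$. Let $E$ consist of the points of $Q'$ which are essential for $U$, together with those at which $Z$ is nonnegative of rank $n$. Then $Z\in\mathcal Z$ on $E$, and Lemma \ref{count} gives
\begin{equation}\label{zero}
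\int_E\det Z=|Q'| .
\end{equation}
Fix $e$ and $k>0$, $k\ne1$, and put $U^k=U+kt-\frac k2(e\cdot x)^2$. Then $Z_{U^k}=Z-k\Pi_e\le Z$. Since $k(t-t_0)-\frac k2(e\cdot(x-x_0))^2\le0$ for $t\le t_0$, we also have
\begin{equation}\label{incl}
\Sigma_z(U)\subset\Sigma_z(U^k)\quad\text{for every }z .
\end{equation}

We claim that $E(U^k)\cap Q'\subset E\cap\{k<\kappa\}$. Let $z\in Q'$ be essential for $U^k$. Then $Z(z)-k\Pi_e\in\mathcal Z$, so $Z(z)\in\mathcal Z$ and $k<\kappa$. If $Z(z)\ge0$, then $z\in E$ by definition. Otherwise $Z(z)$ is invertible of index one. If $A<0$, then $z$ is of type (iii) for $U^k$, and by (\ref{incl}) it is of type (iii) for $U$. If $H\xi\cdot\xi<0$ for some $\xi$, then $z$ is of type (ii) for $U^k$ with the same $\xi$, and by (\ref{incl}) it is of type (ii) for $U$. This proves the claim.

At the remaining points of $E\cap\{k<\kappa\}$, the matrix $Z-k\Pi_e$ belongs to $\mathcal Z$ but is not positive definite. Its determinant there is at most $0$. We apply Lemma \ref{count} to $U^k$, with $A_0=1-k$ and $H_0=I-k\,e\otimes e$, and obtain
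\[
\int_E\one_{\{k<\kappa\}}\det(Z-k\Pi_e)\le\int_{E(U^k)\cap Q'}\det Z_{U^k}=|Q'|\big((1-k)^+\big)^2 .
\]
Subtract this from (\ref{zero}) and integrate against $k^{-1-\varepsilon}dk$. Fubini's theorem applies, because $Z$ is bounded. We get $\int_E\Psi_e(Z)\ge|Q'|\int_1^\infty k^{-1-\varepsilon}dk=|Q'|/\varepsilon$, and it remains to average over $e$.
\end{proof}

\begin{lemma}\label{sign}
If $Z=(A,H)\in\mathcal Z$ and $F_K(cA,H)\le0$, then $\Psi(Z)\le0$.
\end{lemma}

\begin{proof}
The hypotheses exclude $Z\ge0$, so $Z$ is invertible of index one. With $y=H^{-1}e\cdot e$ we have
\[
\det(Z-k\Pi_e)=(A-k)(1-ky)\det H .
\]
The eigenvalues of $Z-k\Pi_e$ do not increase with $k$, so $\kappa$ is the first positive zero of this polynomial. Put $\omega=(1-\varepsilon)(2-\varepsilon)$. Since $(2-\varepsilon)/\varepsilon=c/n$,
\begin{equation}\label{beta}
\omega\int_0^1(1-k)k^{-\varepsilon}dk=1,\qquad\omega\int_0^\infty(k\wedge1)k^{-1-\varepsilon}dk=\frac cn .
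\end{equation}

\emph{Case 1: $A<0$ and $H>0$.} The hypothesis says that $m:=c|A|/n\ge\tr H/n$. Here $\kappa=1/y$, and $\kappa\le He\cdot e$ by the Cauchy--Schwarz inequality. The bracket in the definition of $\Psi_e$ equals
\[
\big[A\,((k/\kappa)\wedge1)+k(1-k/\kappa)^+\big]\det H .
\]
By (\ref{beta}),
\[
\frac{\omega\Psi_e(Z)}{\det H}=\kappa^{-\varepsilon}(\kappa-m)\le m^{-\varepsilon}(\kappa-m)\le m^{-\varepsilon}(He\cdot e-m).
\]
The average of $He\cdot e$ is $\tr H/n\le m$, so $\Psi(Z)\le0$.

\emph{Case 2: $A>0$ and $H$ has index one.} Since $\Psi$ is positively homogeneous, we may take $A=1$. Let $-\mu,s_2,\dots,s_n$ be the eigenvalues of $H$, with $\mu,s_i>0$. Let $s$ be the mean of the $s_i$, with $s=1$ if $n=1$. The hypothesis says that
\begin{equation}\label{mu}
K^2\mu\ge c+(n-1)s .
\end{equation}
The bracket in the definition of $\Psi_e$ equals
\[
\big[1-(1-k)^+(1-ky)^+\big]\det H=\big[k\wedge1+(1-k)^+((ky)\wedge1)\big]\det H .
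\]
Therefore
\[
\frac{\omega\Psi_e(Z)}{\det H}=\frac cn+h(y),\qquad h(y)=\omega\int_0^1\Big(y\wedge\frac1k\Big)(1-k)k^{-\varepsilon}dk .
\]
As $\det H<0$, we have to show that $c+n\bar h\ge0$, where $\bar h$ is the average of $h(y)$ over $e$.

The function $h$ is concave, and $h(y)=y$ for $y\le1$. By (\ref{beta}), $\omega(1-k)k^{-\varepsilon}$ is a decreasing probability density on $(0,1)$. So for $y>1$,
\[
h'(y)=\omega\int_0^{1/y}(1-k)k^{-\varepsilon}dk\ge\frac1y .
\]
It follows that $h(1/r)\ge g(r)$ for $r>0$, where $g$ is the convex function equal to $1-\log r$ for $r\le1$ and to $1/r$ for $r\ge1$.

In an eigenbasis of $H$, the number $y$ is the convex combination of $-1/\mu,1/s_2,\dots,1/s_n$ with weights $e_i^2$. Each weight has average $1/n$. Put $\theta=(n-1)/K$, so that $0\le\theta<1/2$ and $c=K(1-\theta)$. The concavity of $h$, the convexity of $g$ and (\ref{mu}) give
\[
c+n\bar h\ge c-\frac1\mu+\sum_{i=2}^ng(s_i)\ge K\Big[1-\theta+\theta g(s)-\frac1{1-\theta+\theta s}\Big].
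\]
For $s\ge1$ the last bracket is nonnegative, by the convexity of $1/s$. For $s<1$ it equals
\[
\sum_{j\ge1}\Big(\frac\theta j-\theta^j\Big)(1-s)^j ,
\]
which is nonnegative because $\theta^{j}\le2^{1-j}\theta\le\theta/j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Given $u\in C_c^\infty(Q)$, put
\[
U(t,x)=-t+\tfrac12|x|^2+u(-t/c,x),\qquad Q'=(-c,0)\times(0,1)^n .
\]
If $Z_U(t,x)=(A,H)$, then $(cA,H)=(Z_K+\D u)(-t/c,x)$. By Lemma \ref{integral}, Lemma \ref{sign} and (\ref{growth}),
\[
\frac{|Q'|}\varepsilon\le\int_E\Psi(Z_U)\le C\int_{Q'}|(cA,H)|^q\,\one_{\{F_K(cA,H)>0\}} .
\]
The change of variable $t\mapsto-t/c$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane, J. Reine Angew. Math. 591 (2006), 49--74.

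\bibitem{CTW} S. Chen, N. S. Trudinger and X.-J. Wang, Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients, arXiv:2610.23596.

\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.

\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, Stochastic Process. Appl. 122 (2012), 664--675.

\bibitem{DL} H. Dong and Z. Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.

\bibitem{ELZ} H. Edelsbrunner, D. Letscher and A. Zomorodian, Topological persistence and simplification, Discrete Comput. Geom. 28 (2002), 511--533.

\bibitem{Es} L. Escauriaza, $W^{2,n}$ a priori estimates for solutions to fully nonlinear equations, Indiana Univ. Math. J. 42 (1993), 413--423.

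\bibitem{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, Duke Math. J. 51 (1984), 997--1016.

\bibitem{Fa} D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem{Gao} F. Gao, Pathwise properties and homeomorphic flows for stochastic differential equations driven by $G$-Brownian motion, Stochastic Process. Appl. 119 (2009), 3356--3382.

\bibitem{Gu} A. Guerra, Quasiconvexity of the Burkholder function on symmetric matrices, arXiv:2608.23388.

\bibitem{HJL} M. Hu, X. Ji and G. Liu, L\'evy's martingale characterization and reflection principle of $G$-Brownian motion, arXiv:1805.11370.

\bibitem{HWZ} M. Hu, F. Wang and G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, Stochastic Process. Appl. 126 (2016), 2367--2387.

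\bibitem{HW} J.-Y. Hung and N. Wu, Sharp $L^q$ estimate of adjoint problem and Pucci conjecture, arXiv:2610.19633.

\bibitem{K80} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.

\bibitem{K26} N. V. Krylov, Stochastic It\^o equations and parabolic second-order equations with singular drift, arXiv:2605.03236.

\bibitem{LP} X. Li and S. Peng, Stopping times and related It\^o's calculus with $G$-Brownian motion, Stochastic Process. Appl. 121 (2011), 1492--1508; arXiv:0910.3871.

\bibitem{Mi} J. Milnor, Morse Theory, Princeton University Press, 1963.

\bibitem{Pa} R. S. Palais, Morse theory on Hilbert manifolds, Topology 2 (1963), 299--340.

\bibitem{P1} S. Peng, $G$-expectation, $G$-Brownian motion and related stochastic calculus of It\^o's type, arXiv:math/0601035.

\bibitem{P2} S. Peng, Multi-dimensional $G$-Brownian motion and related stochastic calculus under $G$-expectation, Stochastic Process. Appl. 118 (2008), 2223--2253.

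\bibitem{Sv} V. \v{S}ver\'ak, New examples of quasiconvex functions, Arch. Rational Mech. Anal. 119 (1992), 293--300.

\bibitem{Tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, Comm. Partial Differential Equations 10 (1985), 543--553.

\bibitem{Wa} L. Wang, On the regularity theory of fully nonlinear parabolic equations: II, Comm. Pure Appl. Math. 45 (1992), 141--178.

\end{thebibliography}

\end{document}
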